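\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof for the Waiter-Client minor game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a $(1:q)$ Waiter-Client game on $E(K_n)$, Waiter repeatedly presents $q+1$
new edges and Client keeps one of them. Hefetz, Krivelevich and Tan proved that
Waiter can force a complete minor of order
$\lfloor \varepsilon^2\sqrt{n}/5 \rfloor$ when $q \leq (1-\varepsilon)n$, and
that Client can avoid a $K_4$-minor when $q \geq n + n^{2/3}\log n$. In this
paper we give a shorter, self-contained proof of both statements. Waiter needs
only one greedy path and the pigeonhole principle. Client needs only one
geometric series, which also removes the factor $\log n$. A small change in
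Waiter's strategy improves $\varepsilon^2$ to $\varepsilon^{3/2}$, as predicted
by random graphs, and shows that the threshold bias of the non-planarity game
is $n + O(n^{2/3})$.
\end{abstract}

\section{Introduction} \label{sec::intro}

Waiter-Client games are positional games which were introduced by
Beck~\cite{becksec}, who called the players Picker and Chooser (for background,
see the monographs~\cite{TTT, HKSS}). Let $q$ be a positive integer, called the
\emph{bias}, let $X$ be a finite set and let $\mathcal{F} \subseteq 2^X$. A
round of the $(1:q)$ Waiter-Client game $(X,\mathcal{F})$ consists of Waiter
offering $q+1$ unclaimed elements of $X$, of which Client takes one and Waiter
gets the rest. When at most $q$ unclaimed elements are left, they all go to
Waiter and the game ends. The winner is Waiter if Client then owns all of some
$A \in \mathcal{F}$, and Client otherwise. The least $q$ for which Client has a
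winning strategy is the \emph{threshold bias} of the game.

When $X = E(K_n)$, the \emph{probabilistic intuition}, which originates with
Chv\'atal and Erd\H{o}s~\cite{CE}, compares Client's graph with the random graph
$G(n,1/(q+1))$. It therefore predicts a phase transition near $q = n$. For the
order of the largest component, this was confirmed by Bednarska-Bzd\c{e}ga,
Hefetz, Krivelevich and \L uczak~\cite{BHKL}. For complete minors, it was
confirmed by Hefetz, Krivelevich and Tan in Theorem 1.1 of~\cite{HKT}. Our aim
is to give a simpler proof of that theorem, in the following form.

\begin{theorem} \label{th::minor}
Let $n \geq 81$, $q$ and $t$ be positive integers and let $0 < \varepsilon < 1$.
In the $(1:q)$ Waiter-Client game on $E(K_n)$, the following hold.
\begin{description}
\item[(i)] If $q \leq (1-\varepsilon)n$ and $t \leq \varepsilon^2\sqrt{n}/5$,
then Waiter can force a $K_t$-minor in Client's graph.
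\item[(ii)] If $q \geq n + n^{2/3}$, then Client can keep his graph $K_4$-minor
free for the entire game.
\end{description}
\end{theorem}

The statement in~\cite{HKT} has the same conclusions, but it assumes that $n$ is
sufficiently large, that $\varepsilon \geq 4n^{-1/4}$ in (i) and that
$q \geq n + n^{2/3}\log n$ in (ii). It is thus contained in
Theorem~\ref{th::minor}.

The original proof is the only one we know of. Krivelevich~\cite{Kriv} later
used expanders to obtain complete minors of order $\Omega(\sqrt{n})$ in
Maker-Breaker, Avoider-Enforcer and Client-Waiter games, for biases up to
$(1-\varepsilon)n/2$. Recently, Nenadov~\cite{Nenadov} showed that the threshold
probability of any increasing property yields a winning bias for Waiter. His
theorem loses a factor of $128$ in the bias, and so does not imply (i).

In~\cite{HKT}, Waiter sets aside a set of vertices, forces a long path outside
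it, forces a large matching from the path into the set, and then uses edges
inside the set to link segments of the path. We keep their greedy path and their
final linking step, but remove the matching game, which is the most laborious
stage. Instead of setting vertices aside, our Waiter splits $V(K_n)$ into about
$2/\varepsilon$ parts and saves the edges inside \emph{all} of them. By the
pigeonhole principle, the path itself must then visit some part often enough.

For (ii), the proof in~\cite{HKT} separates long cycles from short ones at
length $n^{1/3}/2$, bounds the former by the tail of a logarithmic series, and
bounds intersecting pairs of the latter by a triple sum. We apply the same
criterion of Beck to a single family, namely, triples of paths with common
endpoints. The resulting sum is bounded using the cube of a geometric series.
This is a game version of the classical first moment proof that subcritical
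random graphs have no component with two cycles (see~\cite[Chapter 5]{JLR}).

If Waiter saves the edges of a random graph rather than those of disjoint
cliques, then the same strategy gives more. The next result is not needed for
the proof of Theorem~\ref{th::minor}.

\begin{theorem} \label{th::window}
Let $n$ be sufficiently large, let $q$ and $t$ be positive integers and let
$0 < \varepsilon = \varepsilon(n) < 1$. If $q \leq (1-\varepsilon)n$ and
$t \leq \varepsilon^{3/2}\sqrt{n}/5$, then Waiter can force a $K_t$-minor in
Client's graph in the $(1:q)$ Waiter-Client game on $E(K_n)$.
\end{theorem}

This agrees with the probabilistic intuition. Let $p = 1/n + \lambda n^{-4/3}$,
where $1 \ll \lambda \ll n^{1/3}$. Fountoulakis, K\"uhn and
Osthus~\cite{FKOregular} proved that, with probability tending to $1$, the
largest complete minor of $G(n,p)$ has order $\Theta(\lambda^{3/2})$, and a game
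analogue was asked for in~\cite[Section 5]{HKT}. For $p = 1/(q+1)$,
Theorem~\ref{th::window} gives a complete minor of order
$(1/5 - o(1))\lambda^{3/2}$, which settles the lower bound in this question. We
also obtain the following estimate for the non-planarity game, where the
corresponding bounds in~\cite{HKT} are $n - 5n^{3/4}$ and $n + n^{2/3}\log n$.

\begin{corollary} \label{cor::planarity}
Let $n$ be sufficiently large. In the $(1:q)$ Waiter-Client game on $E(K_n)$,
Waiter can force a non-planar graph if $q \leq n - 9n^{2/3}$, whereas Client can
keep his graph planar if $q \geq n + n^{2/3}$.
\end{corollary}

\section{Preliminaries} \label{sec::prelim}

We write $\Delta(G)$ for the maximum degree of a graph $G$, $e(G)$ for its
number of edges and $e_G(A,B)$ for the number of its edges between disjoint
vertex sets $A$ and $B$. A \emph{$K_t$-minor} in $G$ is given by $t$ pairwise
disjoint non-empty vertex sets, called \emph{branch sets}, each inducing a
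connected subgraph and every two joined by an edge. A \emph{theta graph} is the
union of three distinct, internally vertex disjoint paths between the same two
vertices. During a game, an element which has not yet been claimed is
\emph{free}.

The proof of Theorem~\ref{th::minor}(ii) uses two well-known facts, both of
which we prove. The first is Beck's criterion for Client. Its proof is the usual
potential argument of Erd\H{o}s and Selfridge~\cite{ES} (see
also~\cite[Lemma 1.2]{Nenadov}).

\begin{lemma}[implicit in~\cite{TTT}] \label{lem::potential}
If $\sum_{A \in \mathcal{F}} (q+1)^{-|A|} < 1$, then Client wins the $(1:q)$
Waiter-Client game $(X,\mathcal{F})$.
\end{lemma}

\begin{proof}
Give $A \in \mathcal{F}$ weight $0$ if Waiter owns one of its elements, and
otherwise weight $(q+1)^{-f}$, where $f$ is the number of its free elements.
Consider Client's $q+1$ possible replies to an offer. If no element of $A$ is
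offered, its weight is unchanged. If exactly one is offered, its weight is
multiplied by $q+1$ for one reply and becomes $0$ for the others. If more are
offered, its weight becomes $0$. By averaging, some reply does not increase the
total weight. Giving the leftover elements to Waiter does not increase it
either. Hence Client can keep the total weight below $1$, whereas a set which he
fully owns would have weight $1$.
\end{proof}

\begin{lemma} \label{lem::theta}
Every graph with a $K_4$-minor contains a theta graph.
\end{lemma}

\begin{proof}
Let $B_1, \ldots, B_4$ be the branch sets and fix an edge $e_{ij}$ between $B_i$
and $B_j$ for all $i<j$. In a spanning tree of $B_1$, the ends of
$e_{12}, e_{13}, e_{14}$ are joined to some vertex $u$ by three (possibly
trivial) paths which pairwise meet only in $u$. Choose $v \in B_2$ in the same
way for $e_{12}, e_{23}, e_{24}$. These paths extend to three internally
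disjoint paths from $u$ to $v$: through $e_{12}$, through $B_3$ and through
$B_4$.
\end{proof}

For Theorem~\ref{th::window} only, we need Chernoff's inequality
(see~\cite[Corollary 2.3]{JLR}): a binomial random variable $Y$ with mean $\mu$
satisfies
\begin{equation} \label{eq::Chernoff}
\Pr(|Y - \mu| \geq \mu/4) \leq 2e^{-\mu/48}.
\end{equation}

Section~\ref{sec::minor} contains the proofs of Theorems~\ref{th::minor}
and~\ref{th::window} and of Corollary~\ref{cor::planarity}.
Section~\ref{sec::open} lists two remaining questions.

\section{Minor and non-planarity games} \label{sec::minor}

\noindent \textbf{Proof of Theorem~\ref{th::minor}.}
We begin with (i). Let $r = \lceil 2/\varepsilon \rceil$ and
$s = \lceil \sqrt{n} \rceil$. Partition $V(K_n)$ into $r$ parts of size at most
$\lceil n/r \rceil$, and call an edge \emph{reserved} if it lies inside a part.
Waiter plays in two stages.

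\medskip

\noindent \textbf{Stage I:} Starting from a single vertex, Waiter grows a path
$P = (x_1, \ldots, x_m)$ in Client's graph. As long as there are $q+1$
unreserved edges from $x_m$ to vertices outside $P$, he offers $q+1$ such edges,
and the edge Client takes extends $P$.

\medskip

\noindent \textbf{Stage II:} Waiter cuts $P$ into $t$ vertex disjoint subpaths,
every two of which are joined by at least $q+1$ reserved edges. For each pair of
subpaths in turn, he offers $q+1$ of these edges.

\medskip

After Stage II, the subpaths are the branch sets of a $K_t$-minor in Client's
graph. Every edge is free when it is offered. In Stage I this is because each
previously offered edge contains one of $x_1, \ldots, x_{m-1}$. In Stage II it
is because no reserved edge was offered in Stage I, and different pairs of
subpaths use different edges.

We only have to check that $P$ can be cut as required. When Stage I ends, the
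part of $x_m$ contains at most $n/r$ vertices outside $P$, and the other parts
together contain at most $q$. Hence
$m \geq n - q - n/r \geq (\varepsilon - 1/r)n$. By the pigeonhole principle,
some part $U$ satisfies
$$
|U \cap V(P)| \geq \frac{1}{r}\left(\varepsilon - \frac{1}{r}\right) n
\geq \frac{2\varepsilon^2 n}{9} \geq ts,
$$
where we used $\varepsilon/3 \leq 1/r \leq \varepsilon/2$ and then
$s \leq \sqrt{n} + 1 \leq 10\sqrt{n}/9$. Cut $P$ into $t$ subpaths, each with at
least $s$ vertices of $U$. Any two of them are joined by at least
$s^2 \geq n \geq q+1$ reserved edges. This proves (i).

\medskip

For (ii), let $\mathcal{F}$ consist of the edge-sets of all theta graphs in
$K_n$. Two given vertices $u$ and $v$ are joined by at most $n^{k-1}$ paths with
$k$ edges. Summing over all paths $Q$ from $u$ to $v$ thus gives
$$
\sum_{Q} (q+1)^{-e(Q)} \leq \sum_{k \geq 1} \frac{n^{k-1}}{(q+1)^k}
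= \frac{1}{q+1-n} < n^{-2/3}.
$$
A theta graph consists of three edge disjoint paths between one pair of
vertices, and so
$$
\sum_{A \in \mathcal{F}} (q+1)^{-|A|} \leq \binom{n}{2} \left(n^{-2/3}\right)^3 < 1.
$$
By Lemma~\ref{lem::potential}, Client can avoid all theta graphs. By
Lemma~\ref{lem::theta}, his graph then never has a $K_4$-minor.
\hfill $\Box$

\bigskip

The next proof imitates the two-round exposure of random graphs, which was used
in~\cite{FKO} to link segments of a long path into a complete minor.

\bigskip

\noindent \textbf{Proof of Theorem~\ref{th::window}.}
Since $t \geq 1$, we have $\varepsilon \geq n^{-1/3}$. Let
$\ell = \lceil 2\sqrt{n/\varepsilon} \rceil$, so that
$\ell \leq \frac{5}{2}\sqrt{n/\varepsilon} \leq \frac{5}{2} n^{2/3}$. We claim
that some graph $R$ on $V(K_n)$ has the following properties:
\begin{description}
\item[(a)] $\Delta(R) \leq \varepsilon n/2$.
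\item[(b)] $e_R(A,B) \geq n$ for all disjoint vertex sets $A$ and $B$ of size
$\ell$.
\end{description}
Indeed, in $G(n,\varepsilon/3)$ each degree is binomial with mean
$\varepsilon(n-1)/3$, and each $e(A,B)$ is binomial with mean
$\varepsilon \ell^2/3 \geq 4n/3$. By~\eqref{eq::Chernoff} and a union bound, the
probability that (a) or (b) fails is at most
$$
2n e^{-\varepsilon(n-1)/144} + 2n^{2\ell} e^{-n/36} = o(1),
$$
uniformly in $\varepsilon \geq n^{-1/3}$.

Waiter now plays Stages I and II above, with $E(R)$ as the set of reserved
edges. By (a), Stage I ends with
$m \geq n - q - \Delta(R) \geq \varepsilon n/2 \geq t\ell$. So $P$ can be cut
into $t$ subpaths with at least $\ell$ vertices each. By (b), any two of them
are joined by at least $n \geq q+1$ reserved edges, as Stage II requires.
\hfill $\Box$

\bigskip

\noindent \textbf{Proof of Corollary~\ref{cor::planarity}.}
For $\varepsilon = 9n^{-1/3}$ we have $\varepsilon^{3/2}\sqrt{n}/5 = 27/5 > 5$.
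Hence, if $q \leq n - 9n^{2/3}$, then Waiter can force a $K_5$-minor by
Theorem~\ref{th::window}. If $q \geq n + n^{2/3}$, then the proof of
Theorem~\ref{th::minor}(ii) shows that Client can avoid all theta graphs. His
graph then contains no subdivision of $K_5$ or $K_{3,3}$, so Kuratowski's
theorem shows that it is planar.
\hfill $\Box$

\section{Concluding remarks and open problems} \label{sec::open}

\noindent \textbf{An upper bound near the critical window.}
Theorem~\ref{th::window} answers only Waiter's side of the question
from~\cite{HKT}. Suppose that $q = (1-\varepsilon)n$, where
$n^{-1/3} \ll \varepsilon \ll 1$. We do not know whether Client can keep the
order of every complete minor in his graph at $O(\varepsilon^{3/2}\sqrt{n})$, as
the probabilistic intuition suggests.

\medskip

\noindent \textbf{The second term of the threshold bias.}
Let $b(n)$ be the threshold bias of the Waiter-Client non-planarity game on
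$E(K_n)$. By Corollary~\ref{cor::planarity}, the ratio $(b(n) - n)/n^{2/3}$ is
bounded. Does it converge, and if so, is its limit non-zero?

\begin{thebibliography}{99}

\bibitem{becksec}
J. Beck, Positional games and the second moment method,
\emph{Combinatorica} 22 (2002), 169--216.

\bibitem{TTT}
J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{BHKL}
M. Bednarska-Bzd\c{e}ga, D. Hefetz, M. Krivelevich and T. \L uczak,
Manipulative waiters with probabilistic intuition,
\emph{Combin. Probab. Comput.} 25 (2016), 823--849.

\bibitem{CE}
V. Chv\'atal and P. Erd\H{o}s, Biased positional games,
\emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{ES}
P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game,
\emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FKO}
N. Fountoulakis, D. K\"uhn and D. Osthus, The order of the largest complete
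minor in a random graph, \emph{Random Structures Algorithms} 33 (2008),
127--141.

\bibitem{FKOregular}
N. Fountoulakis, D. K\"uhn and D. Osthus, Minors in random regular graphs,
\emph{Random Structures Algorithms} 35 (2009), 444--463.

\bibitem{HKSS}
D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o,
\emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{HKT}
D. Hefetz, M. Krivelevich and W. E. Tan, Waiter-Client and Client-Waiter
planarity, colorability and minor games, \emph{Discrete Math.} 339 (2016),
1525--1536; arXiv:1412.1346.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Kriv}
M. Krivelevich, Finding and using expanders in locally sparse graphs,
\emph{SIAM J. Discrete Math.} 32 (2018), 611--623.

\bibitem{Nenadov}
R. Nenadov, Probabilistic and game thresholds, preprint, 2026,
arXiv:2610.30730.

\end{thebibliography}

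\end{document}
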